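\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\begin{document}
\begin{center}
{\bf SET-THEORETIC COMPLETE INTERSECTION LATTICE IDEALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that in characteristic $p>0$ a positive lattice ideal with simplicial cone is a set-theoretic complete intersection, on arbitrary polynomials, if and only if it is completely $p$-glued. For an arbitrary cone we determine the set-theoretic complete intersections on multigraded polynomials. We also extend the characterization of complete intersections, and of set-theoretic complete intersections on binomials, to lattices that are not positive.
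\end{abstract}

\section{Introduction}

Let $L\subset\Z^m$ be a lattice of rank $r$, and let $A=\{a_1,\dots,a_m\}$ be the image of the standard basis in $\Z^m/L$. For a field $K$ and a homomorphism $\rho:L\to K^*$, the {\em lattice ideal}
$$I_{L,\rho}=(x^{u^+}-\rho(u)x^{u^-}\mid u\in L)\subset K[x_1,\dots,x_m]$$
has height $r$. We write $I_L$ when $\rho=1$. The ideal is a {\em set-theoretic complete intersection} if it has the same radical as an ideal generated by $r$ polynomials. We add {\em on binomials}, or {\em on homogeneous polynomials}, if these can be taken to be binomials, or homogeneous for the grading $\deg x_j=a_j$. The lattice is {\em positive} if $L\cap\N^m=\{0\}$.

K. Fischer, W. Morris and J. Shapiro \cite{FMS} described complete intersection affine semigroups by gluing. M. Barile, M. Morales and A. Thoma \cite{BMT2} described by $p$-gluing the toric set-theoretic complete intersections on binomials. Morales and Thoma \cite[Theorem 3.15]{MT} extended both results to positive lattices. Two restrictions remained: the equations are binomials, and the lattice is positive.

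For arbitrary equations, M. Barile and G. Lyubeznik \cite{BL} showed by \'etale cohomology that $p$-gluing is necessary in one family of simplicial toric varieties of codimension two. Further families were treated in \cite{B1,B2,BV}. Barile \cite{B2} asked whether a toric variety can be
\begin{enumerate}
\item[(Q1)] completely $p$-glued for two primes, but not for all primes;
\item[(Q2)] a set-theoretic complete intersection in characteristic $p$, but not on binomials;
\item[(Q3)] a set-theoretic complete intersection in two positive characteristics, but not in all.
\end{enumerate}
She answered (Q1) negatively for simplicial varieties of codimension two \cite{B3}. For homogeneous equations, lower bounds were given by A. Katsabekis, M. Morales and A. Thoma \cite{KMT}. For non-positive lattices, H. Charalambous, A. Thoma and M. Vladoiu \cite{CTV} determined when $I_L$ is generated by $r$ binomials. They left open whether every complete intersection $I_L$ is so generated.

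This article addresses both restrictions. Our main result, Theorem \ref{main}, removes the words ``on binomials'' from the characteristic $p$ theorem of Morales and Thoma for all simplicial cones, in every dimension and codimension. The property holds exactly when an explicit integer $\kappa(L)$ is a power of $p$, so all three questions have negative answers in the simplicial case. For every cone, Theorem \ref{hom} characterizes the set-theoretic complete intersections on homogeneous polynomials in characteristic $p$. Examples \ref{octa} and \ref{penta} answer (Q1) and (Q2) positively in general, and show that neither ``simplicial'' nor ``homogeneous'' can be deleted from these theorems. Theorem \ref{nonpos} removes positivity and settles the question of \cite{CTV}.

Two cases remain open. For arbitrary equations and a general cone we obtain a necessary condition and a sufficient one, but no characterization. In characteristic zero we show that $\kappa(L)=1$ is necessary. Its sufficiency is unknown even for monomial curves in $K^4$, see \cite{K}.

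\section{Faces and torsion}

Until Section 5 the lattice $L$ is positive. We put $n=m-r$ and $[m]=\{1,\dots,m\}$. The letter $p$ denotes the characteristic of $K$ if this is positive, and $p=1$ otherwise. In geometric arguments we replace $K$ by its algebraic closure. Then $\rho$ extends to $\Z^m$, and after rescaling the variables we may assume $\rho=1$.

For $E\subset[m]$ put $L_E=L\cap\Z^E$ and $A^E=\{a_j\mid j\in E\}$. Let $\sigma_E$ be the cone generated by $A^E$ in $(\Z^m/L)\otimes\Q$, so that
$$\dim\sigma_E=|E|-\rank L_E .$$
The cone $\sigma=\sigma_{[m]}$ is strongly convex. We call $F\subset[m]$ a {\em face} if it is the set of all $j$ such that $a_j$ lies on a given face of $\sigma$. It is a {\em facet} if $\dim\sigma_F=n-1$. The faces of the positive lattice $L_F\subset\Z^F$ are the faces contained in $F$.

For a lattice $\Lambda\subset\Z^E$, let $T(\Lambda,E)$ be the group of points $x\in K^m$ with support $E$ such that $x^u=1$ for all $u\in\Lambda$. Its dimension is $|E|-\rank\Lambda$. The zero set $X_L$ of $I_L$ is the set of monoid homomorphisms $\N A\to(K,\cdot)$. It has the usual decomposition
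\begin{equation}\label{orbits}
X_L=\bigsqcup_{F\ \rm face}O_F,\qquad O_F=T(L_F,F),
\end{equation}
and it is the closure of the group $T_L=O_{[m]}$, see \cite{ES}. Since $K^*$ is divisible, $T_L$ projects onto $T(L_E,E)$ for every $E$. Hence the $T_L$-orbit of a point of $K^m$ with support $E$ has dimension $\dim\sigma_E$, and each $O_F$ is one orbit.

\begin{definition}
Let $L'=\sum_G L_G$, where $G$ runs over the faces other than $[m]$. We denote by $D(L)$ the torsion subgroup of $L/L'$.
\end{definition}

We show that $D(L)$ obstructs the existence of $r$ defining equations. Fix a prime $\ell\ne p$, and let $H^i_c$ be \'etale cohomology with compact support and coefficients $\Z/\ell$. We use its standard properties \cite{Mi}. In particular, a locally constant constructible sheaf on a smooth affine variety of pure dimension $d$ has $H^i=0$ for $i>d$ and, by Poincar\'e duality, $H^i_c=0$ for $i<d$. The first lemma is the criterion used in \cite{BS,BL}.

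\begin{lemma}\label{vanish}
If $W\subset K^N$ is the zero set of $s$ polynomials, then $H^i_c(W)=0$ for $i<N-s$.
\end{lemma}
\begin{proof}
The complement $U$ of $W$ is a union of $s$ affine open sets, so $H^j(U)=0$ for $j\ge N+s$. By duality $H^{i+1}_c(U)=0$ for $i<N-s$. Also $H^i_c(K^N)=0$ for $i<2N$. Now use the exact sequence $H^i_c(K^N)\to H^i_c(W)\to H^{i+1}_c(U)$.
\end{proof}

\begin{lemma}\label{facet}
There is a class $\theta\in H^n_c(T_L)$ which is nonzero on every connected component of $T_L$ and which, for every facet $G$, lies in the image of the coboundary map
$$\delta_G:H^{n-1}_c(O_G)\longrightarrow H^n_c(T_L)$$
of the variety $Y_G=T_L\cup O_G$.
\end{lemma}
\begin{proof}
The set $Y_G$ is the affine open subset of $X_L$ where $x_j\neq0$ for all $j\in G$. The coordinate projection $\pi:Y_G\to O_G$ is $T_L$-equivariant. The constructible sheaves $R^q\pi_!(\Z/\ell)$ are locally constant on a dense open set, hence everywhere, because $O_G$ is one orbit. The fibres of $\pi$ are affine. They have no isolated points, since $Y_G$ has pure dimension $n$ and $O_G$ has dimension $n-1$. Thus $R^0\pi_!(\Z/\ell)=0$. As $O_G$ is smooth and affine, the Leray spectral sequence gives $H^{n-1}_c(Y_G)=0$. Therefore $\delta_G$ is injective.

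The identity component $T^0$ of $T_L$ is a torus of dimension $n$, so $H^n_c(T^0)\cong\Z/\ell$. The divisible group $T^0$ acts trivially on this finite group. Hence the $T_L$-invariant classes in $H^n_c(T_L)$ are the multiples of one class $\theta$, which is nonzero on every component. In the same way $H^{n-1}_c(O_G)$ contains a nonzero invariant class. Its image under $\delta_G$ is invariant and nonzero, so it is a nonzero multiple of $\theta$.
\end{proof}

\begin{theorem}\label{obstruction}
If $I_{L,\rho}$ is a set-theoretic complete intersection, then $|D(L)|$ is a power of $p$. The same conclusion holds if, for some $s\geq0$ and $y\in K^s$, the set $X_L\times\{y\}$ is open and closed in the zero set $W\subset K^{m+s}$ of $r+s$ polynomials.
\end{theorem}
\begin{proof}
The first claim is the case $s=0$ of the second. Suppose that a prime $\ell\ne p$ divides $|D(L)|$. Every proper face lies in a facet, so there is $w\in L\setminus L'$ with
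$$\ell w=\sum_{G\ \rm facet}w_G,\qquad w_G\in L_G .$$
Choose a sublattice $U$ of finite index in $L$ with $L'\subset U$ and $w\notin U$. Put
$$X=X_{\ell L}\subset\widetilde X=X_{\ell U},\qquad T=T_{\ell L}\subset\widetilde T=T_{\ell U}.$$
All these lattices have the same faces, and $U_G=L_G$ for every proper face $G$. By (\ref{orbits}), $X\setminus T$ and $\widetilde X\setminus\widetilde T$ are the same set $B$. Also by (\ref{orbits}), $X$ is the preimage of $X_L$ under $(x_j)\mapsto(x_j^\ell)$. Applying Lemma \ref{vanish} to the corresponding preimage of $W$, we get $H^{n-1}_c(X)=0$. Thus the coboundary map
$$\delta:H^{n-1}_c(B)\longrightarrow H^n_c(T)$$
is injective. It is the composite of the coboundary map $\widetilde\delta:H^{n-1}_c(B)\to H^n_c(\widetilde T)$ of $\widetilde X$ and the restriction to $T$.

Apply Lemma \ref{facet} to the lattice $\ell U$, to which $O_G$ and $Y_G$ now refer, and write $\theta=\delta_G(\theta_G)$. The Laurent monomial $x^{w_G}$ is regular on $Y_G$, and its $\ell$-th power is $1$ there, since $\ell w_G\in\ell U$. Identifying the $\ell$-th roots of unity with $\Z/\ell$, we view it as a locally constant function $\varphi_G:Y_G\to\Z/\ell$. Each $O_G$ is open in $B$. Let $c\in H^{n-1}_c(B)$ be the sum of the extensions by zero of the classes $\varphi_G\theta_G$. Coboundary maps commute with extension by zero and with multiplication by locally constant functions. Hence
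$$\widetilde\delta(c)=\sum_G\delta_G(\varphi_G\theta_G)=\varphi\,\theta,\qquad\text{where }\varphi=\sum_G\varphi_G|_{\widetilde T}.$$

The function $\varphi$ corresponds to the character $x^{\ell w}$. It is not identically zero on $\widetilde T$, because $\ell w$ has order $\ell\neq p$ in $\Z^m/\ell U$. Therefore $\varphi\theta\ne0$, and $c\ne0$. But $\varphi$ is zero on $T$, because $\ell w\in\ell L$. Therefore $\delta(c)=0$, a contradiction.
\end{proof}

\section{Simplicial lattice ideals}

We recall the definitions of \cite{MT}. Let $[m]=E_1\sqcup E_2$. The semigroup $\N A$ is the {\em $p$-gluing} of $\N A^{E_1}$ and $\N A^{E_2}$ if $\Z A^{E_1}\cap\Z A^{E_2}=\Z a$ for some $a\neq0$ such that $p^ka\in\N A^{E_1}\cap\N A^{E_2}$ for some $k$. The lattice $L$ is {\em completely $p$-glued} if $\N A$ arises by repeated $p$-gluing from semigroups with linearly independent generators. For $p=1$ one says {\em completely glued}. An integer matrix is {\em mixed} if every row has entries of both signs, and {\em dominating} if no square submatrix is mixed. We use the following results.
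\begin{itemize}
\item $I_{L,\rho}$ is a complete intersection if and only if $L$ is completely glued, and if and only if $L$ has a basis forming a mixed dominating matrix \cite[Theorems 3.9, 3.15]{MT}.
\item If $L$ is completely $p$-glued, then $I_{L,\rho}$ is a set-theoretic complete intersection on the binomials of $r$ vectors of $L$, and these vectors form a mixed dominating matrix \cite[Theorems 3.6, 3.15]{MT}.
\end{itemize}

In this section $\sigma$ is {\em simplicial}, that is, it has $n$ extreme rays. Let $F(j)$ be the smallest face containing $j$. Fix any numbering of $A$ in which $a_1,\dots,a_n$ span the extreme rays and $\dim\sigma_{F(j)}$ is nondecreasing in $j$. For $j>n$ put $P_j=\{k\in F(j)\mid k<j\}$. Then $a_j$ lies in the relative interior of $\sigma_{P_j}=\sigma_{F(j)}$.

\begin{definition}
For $j>n$, let $e_j$ be the order of $a_j$ modulo $\Z A^{P_j}$, and let $d_j$ be its order modulo $\Z a_1+\dots+\Z a_{j-1}$. Then $d_j$ divides $e_j$, and we set
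$$\kappa(L)=\prod_{j>n}\frac{e_j}{d_j}=\frac{e_{n+1}\cdots e_m}{[\Z A:\Z a_1+\dots+\Z a_n]}.$$
\end{definition}
In codimension two, an integer of this kind was used in \cite{B3} to decide $p$-gluing.

\begin{lemma}\label{kappa}
If $|D(L_F)|$ is a power of $p$ for every face $F$, then so is $\kappa(L)$.
\end{lemma}
\begin{proof}
For $j>n$ choose $u_j\in L$ with support in $P_j\cup\{j\}$ and $j$-th coordinate $e_j$. For a face $F$, let $U(F)\subset L_F$ be generated by the $u_j$ with $j\in F$. We show by induction on $F$ that every $u\in L_F$ has a multiple $p^ku$ in $U(F)$.

The indices $j>n$ with $F(j)=F$ come after all other indices of $F$. If the largest index $j$ in the support of $u$ is one of them, then $e_j$ divides the $j$-th coordinate of $u$, and we can remove this coordinate by subtracting a multiple of $u_j$. So we may assume that every $j>n$ in the support of $u$ has $F(j)\subsetneq F$. Continue the elimination with rational coefficients. It ends with a relation among $a_1,\dots,a_n$, which must be zero. Thus $u$ is a rational combination of vectors $u_j\in L_{F(j)}$ with $F(j)\subsetneq F$, so its class lies in $D(L_F)$. By hypothesis some $p^ku$ lies in $\sum_{G\subsetneq F}L_G$, and the inductive hypothesis proves the claim.

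Now take $v\in L$ with support in $\{1,\dots,j\}$ and $j$-th coordinate $d_j$. Some $p^kv$ is an integer combination of the $u_i$, and by triangularity only indices $i\le j$ occur. Hence $e_j$ divides $p^kd_j$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $L$ be a positive lattice with simplicial cone, and let $K$ be a field of positive characteristic $p$. The following are equivalent:
\begin{enumerate}
\item $I_{L,\rho}$ is a set-theoretic complete intersection;
\item $I_{L,\rho}$ is a set-theoretic complete intersection on binomials;
\item $L$ is completely $p$-glued;
\item $\kappa(L)=p^k$ for some $k\ge0$.
\end{enumerate}
In characteristic zero, condition {\rm 1} implies $\kappa(L)=1$.
\end{theorem}
\begin{proof}
$(1\Rightarrow4)$ Let $F$ be a face. By (\ref{orbits}), the equations $x_k=0$ with $k\le n$ and $k\notin F$ cut out $X_{L_F}\times\{0\}$ in $X_L$. Since $\sigma$ is simplicial, there are $n-\dim\sigma_F$ of them. Hence $X_{L_F}\times\{0\}$ is defined in $K^m$ by
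$$r+n-\dim\sigma_F=\rank L_F+(m-|F|)$$
equations. By Theorem \ref{obstruction}, $|D(L_F)|$ is a power of $p$, and Lemma \ref{kappa} applies. With $p=1$, this also proves the last assertion.

$(4\Rightarrow3)$ We argue as for full parametrizations in \cite{BMT1,BMT2}. Let $j>n$ and write $e_ja_j=\sum_{k\in P_j}c_ka_k$ with $c_k\in\Z$. Since $a_j$ is in the relative interior of $\sigma_{P_j}$, there are positive integers $N$ and $h_k$ with $Ne_ja_j=\sum_{k\in P_j}h_ka_k$. For $q=sN+t$ with $0\le t<N$ we get
$$qe_ja_j=\sum_{k\in P_j}(sh_k+tc_k)a_k,$$
which lies in $\N A^{P_j}$ when $q$ is large. Take for $q$ a large power of $p$. Then $qe_j/d_j$ is a power of $p$, and $d_ja_j$ generates $(\Z a_1+\dots+\Z a_{j-1})\cap\Z a_j$. So $\N\{a_1,\dots,a_j\}$ is the $p$-gluing of $\N\{a_1,\dots,a_{j-1}\}$ and $\N a_j$. As $a_1,\dots,a_n$ are linearly independent, $L$ is completely $p$-glued.

The implication $(3\Rightarrow2)$ was recalled above, and $(2\Rightarrow1)$ is clear.
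\end{proof}

\begin{corollary}
For a positive lattice with simplicial cone, $I_L$ is a set-theoretic complete intersection in all positive characteristics, in exactly one, or in none, according as $\kappa(L)$ has zero, one, or at least two prime divisors. In the last two cases it is not one in characteristic zero.
\end{corollary}

\begin{example}{\rm
Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z^n$, let $d\ge2$, and take a connected simple graph on $\{1,\dots,n\}$ with $g$ edges. Let $A$ consist of the vectors $d\varepsilon_i$ and of the vectors $(d-1)\varepsilon_i+\varepsilon_k$ for the edges $i<k$. Every $e_j$ equals $d$, and the index in the definition of $\kappa$ is $d^{n-1}$. Thus $\kappa(L)=d^{g-n+1}$. If the graph contains a cycle, the variety is a set-theoretic complete intersection exactly when $d$ is a power of the characteristic.}
\end{example}

\section{Homogeneous equations}

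Now $\sigma$ is arbitrary and $K$ is algebraically closed. For homogeneous equations, the following condition takes the place of a mixed dominating matrix. It depends only on $L\otimes\Q$. The idea that the degrees of the equations must cover the non-faces comes from \cite{KMT}.

\begin{definition}
Let $b_1,\dots,b_r\in\sigma\setminus\{0\}$, with repetitions allowed, and let $\beta(E)$ be the number of indices $i$ with $b_i\in\sigma_E$. The vectors $b_i$ {\em pierce} $L$ if $\beta(E)=\rank L_E$ for every face $E$, and $\beta(E)>\rank L_E$ for every other subset $E$ of $[m]$.
\end{definition}

In this case the $b_i$ lying in $\sigma_F$ pierce $L_F$, for every face $F$. By clearing denominators and torsion we can choose $c_i\in\N A$ on the ray of $b_i$ with the following property, which positive multiples of $c_i$ share:
\begin{equation}\label{degree}
\text{if $b_i\in\sigma_E$, some monomial of degree $c_i$ has support in $E$.}
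\end{equation}
If $b_i\in\sigma_F$ for a face $F$, then every monomial of degree $c_i$ has support in $F$.

\begin{lemma}\label{rank}
Suppose that $b_1,\dots,b_r$ pierce $L$. Let $\mathcal G$ be a set of faces, and let $s$ be the number of indices $i$ with $b_i\in\bigcup_{G\in\mathcal G}\sigma_G$. Then $\Lambda=\sum_{G\in\mathcal G}L_G$ has rank at least $s$.
\end{lemma}
\begin{proof}
Let $g_i$ be a general polynomial of degree $c_i$, and let $V$ be the zero set of $g_1,\dots,g_r$. By (\ref{degree}), the points of $V$ with support $E$ form a set of dimension at most $|E|-\beta(E)$. This number is $n$ for $E=[m]$, and at most $n-1$ otherwise.

Let $V'$ be the zero set of the $g_i$ for the $s$ given indices, and let $Y$ be an irreducible component of $V'$. Then $\dim Y\ge m-s$, and $0\in Y$ because the grading is positive. Hence $\dim(Y\cap V)\ge\dim Y-(r-s)\ge n$. It follows that $\dim Y=m-s$ and that $Y$ meets $(K^*)^m$. Each equation of $V'$ is a monomial times a linear combination of monomials $x^u$ with $u\in\Lambda$. So $V'$ contains a coset of $T(\Lambda,[m])$, and $m-\rank\Lambda\le m-s$.
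\end{proof}

The next lemma is a classical property of the field $\overline{\mathbb F}_p$.

\begin{lemma}\label{curve}
Let $C\subset\mathbb P^s$ be an integral projective curve over $\overline{\mathbb F}_p$, let $P\in C$, and let $\Sigma\subset\mathbb P^s$ be finite. There is a form whose only zero on $C\cup\Sigma$ is $P$.
\end{lemma}
\begin{proof}
A nonzero element of the maximal ideal of $\mathcal O_{C,P}$ defines an effective Cartier divisor $\Delta$ with support $\{P\}$. The line bundles of degree zero on $C$ are the points of an algebraic group of finite type over $\overline{\mathbb F}_p$, so they have finite order. Hence $\mathcal O_C(a)\cong\mathcal O_C(b\Delta)$ for some $a,b>0$, and $\mathcal O_C(a)$ has a section vanishing exactly at $P$. Extend it by nonzero values on $\Sigma\setminus C$. By Serre vanishing, a high power of this section is the restriction of a form.
\end{proof}

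We also use Bertini's theorem in the following form \cite[\S6]{J}. If an irreducible variety maps to a projective space with image of dimension at least two, then the preimage of a general hyperplane is irreducible.

\begin{theorem}\label{hom}
Let $L$ be a positive lattice, and let $K$ be algebraically closed of positive characteristic $p$. The following are equivalent:
\begin{enumerate}
\item $I_{L,\rho}$ is a set-theoretic complete intersection on homogeneous polynomials;
\item $L$ can be pierced, and $|D(L_F)|$ is a power of $p$ for every face $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Let $f_1,\dots,f_r$ be the equations, and let $b_1,\dots,b_r\in\sigma\setminus\{0\}$ be their degrees. If $b_i\notin\sigma_E$, then $f_i$ vanishes on the coordinate subspace $K^E$. Hence $\dim(X_L\cap K^E)\ge|E|-\beta(E)$. By (\ref{orbits}) this dimension is at most $\dim\sigma_E$, with equality only if $E$ is a face. Thus $\beta(E)\ge\rank L_E$, strictly if $E$ is not a face.

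Let $F$ be a face. The $f_i$ with $b_i\in\sigma_F$ involve only the variables of $F$, and they define $X_{L_F}$. They form part of a homogeneous regular sequence, so their number is $\rank L_F$. Thus the $b_i$ pierce $L$, and Theorem \ref{obstruction} applies to $L_F$.

$(2\Rightarrow1)$ We may assume $\rho=1$ and $K=\overline{\mathbb F}_p$. By induction on the faces, we construct homogeneous polynomials $f_i$, with degree on the ray of $b_i$, such that for each face $F$ the $f_i$ with $b_i\in\sigma_F$ define $X_{L_F}$ in $K^F$. In the step for $F$ we choose the $f_i$ with $b_i$ in the relative interior of $\sigma_F$. There is nothing to do for $F=\emptyset$. Replacing $L$ by $L_F$, we may assume $F=[m]$. Let $b_1,\dots,b_\mu$ be the vectors in the interior of $\sigma$, so that $f_{\mu+1},\dots,f_r$ have been chosen. Put $T=T_L$ and $B=X_L\setminus T$.

{\em Step 1: the equations already chosen.} Let $Z$ be their zero set. It consists of the points whose projection to $K^G$ lies in $X_{L_G}$ for every proper face $G$. Let $Z_E$ be the set of its points with support $E$. If $Z_E\neq\emptyset$, then every $E\cap G$ is a face, and
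$$Z_E=T(\Lambda_E,E),\qquad\Lambda_E=\sum_{G\ne[m]}L_{E\cap G}.$$
Let $t(E)$ be the number of $i\le\mu$ with $b_i\in\sigma_E$. Any other $b_i$ in $\sigma_E$ lies in some $\sigma_{E\cap G}$. So Lemma \ref{rank} gives $\rank\Lambda_E\ge\beta(E)-t(E)$. If $E$ is not a face, it follows that
\begin{equation}\label{dim}
\dim Z_E\le\dim\sigma_E+t(E)-1 .
\end{equation}
If $E$ is a proper face, then $Z_E=O_E$. If $E=[m]$, then $\Lambda_E=L'$ has rank at least $r-\mu$. Equality holds because $Z$ is defined by $r-\mu$ equations.

Let $w_1,\dots,w_r$ be a basis of $L$, and put $z_k=x^{w_k}$. The fibres of the map $z:Z_{[m]}\to(K^*)^r$ are the $T$-orbits. Its image $Q$ is the group ${\rm Hom}(L/L',K^*)$. Since $D(L)$ is a $p$-group, $Q$ is connected, so it is a torus of dimension $\mu$.

Recall that the $T$-orbits in $Z_E$ have dimension $\dim\sigma_E$. If $\mu=0$, then (\ref{dim}) shows that $Z_E=\emptyset$ for every non-face $E$, and $Z_{[m]}=T$. In that case $Z=X_L$. From now on let $\mu\ge1$.

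{\em Step 2: all remaining equations but one.} For $i\le\mu$, replace $c_i$ by a multiple so that there is a monomial $x^{u_i}$ of degree $c_i$ whose exponents are all large. Then the space $V_i$ of elements of $I_L$ of degree $c_i$ contains
$$x^{u_i}(z_k-1)\quad\text{and}\quad x^{u_i}(z_k-1)z_h\qquad(1\le k,h\le r).$$
The elements of $x^{-u_i}V_i$ are Laurent polynomials in $z$. Their only common zero on $Q$ is the identity $1$, and they define an injective morphism from $Q\setminus\{1\}$ to a projective space. If $E\ne[m]$ and $b_i\in\sigma_E$, then $V_i$ has no common zero with support $E$. Indeed, by (\ref{degree}) it contains a binomial $x^v-x^{u_i}$ with $v$ supported in $E$.

Choose successively general $f_i\in V_i$ for $i<\mu$, and let $Y\supset X_L$ be their zero set in $Z$. By Bertini's theorem they cut out an irreducible curve in $Q\setminus\{1\}$. The point $1$ is not an isolated zero, as there are only $\mu-1$ equations. Hence $\Gamma=z(Y\cap Z_{[m]})$ is an irreducible curve through $1$.

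Let $E$ be a non-face. If $b_\mu\notin\sigma_E$, then $t(E)$ of the new equations lower the dimension of $Z_E$. By (\ref{dim}), the $T$-stable set $Y\cap Z_E$ has dimension less than $\dim\sigma_E$, so it is empty. If $b_\mu\in\sigma_E$, then $t(E)-1$ of them lower the dimension, and $Y\cap Z_E$ is a finite union of $T$-orbits.

{\em Step 3: the last equation.} Let $x^{v_0},\dots,x^{v_s}$ be all the monomials of degree $c_\mu$. By Step 2 and (\ref{degree}) they define a morphism $\psi:Y\setminus B\to\mathbb P^s$, which is constant on $T$-orbits. Among these monomials are $x^{u_\mu}$ and all $x^{u_\mu}z_k$. Therefore $\psi$ induces an injective map on $\Gamma$, and the preimage of $P=(1:\dots:1)$ is exactly $T$. The image of $\psi$ lies in the union of an integral projective curve through $P$ and a finite set.

Take a form $h$ as in Lemma \ref{curve}, and put $f_\mu=h(x^{v_0},\dots,x^{v_s})$. This polynomial is homogeneous, and its zero set in $Y\setminus B$ is $T$. It also vanishes on $B$, which lies in the closure of $T$. So $f_1,\dots,f_r$ define $X_L$.
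\end{proof}

Piercing and the groups $D(L_F)$ do not depend on the field. This gives the following consequence, for every cone.

\begin{corollary}\label{two}
If $I_L$ is a set-theoretic complete intersection on homogeneous polynomials, for instance on binomials, in two positive characteristics, then it is one on homogeneous polynomials over every algebraically closed field of positive characteristic.
\end{corollary}

\begin{corollary}
Let $K$ be algebraically closed of characteristic $p>0$. The projective toric surface defined by all lattice points of a lattice triangle or convex lattice quadrilateral is a set-theoretic complete intersection if and only if the greatest common divisor of the lattice lengths of the edges is a power of $p$. In particular, $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(a,b)$ is one if and only if $\gcd(a,b)$ is a power of $p$.
\end{corollary}
\begin{proof}
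For each lattice point other than a vertex, take a relation expressing a multiple of it as a nonnegative combination of the vertices. For a quadrilateral, add a nonzero relation among the four vertices. These $r$ vectors form a mixed matrix. It is dominating: a mixed submatrix needs one non-vertex column for each row of the first kind, at least one vertex column, and at least two vertex columns if it uses the last row. So $L$ has a complete intersection sublattice of finite index. By Theorem \ref{hom} this sublattice can be pierced, and hence so can $L$.

For a proper face $F$ we have $(L_F)'=0$, so $D(L_F)=0$. As $\Z^m/L$ is torsion free, $D(L)$ is the torsion subgroup of $\Z^m/L'$. This group is generated by the interior points, one vertex, and one step $s_i$ along each edge, with the single relation $\sum l_is_i=0$, where the $l_i$ are the edge lengths. Hence $|D(L)|=\gcd(l_i)$. Apply Theorems \ref{obstruction} and \ref{hom}.
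\end{proof}

For smooth varieties, related necessary conditions come from the Picard group, see \cite{BV}. The next two examples answer (Q1) and (Q2).

\begin{example}\label{octa}{\rm
Let $b,\eta_0,\eta_1,\eta_2$ be a basis of $\Z^4$. Let $A$ consist of $\eta_0,\eta_1,\eta_2$ and
$$\xi_0=2b-6\eta_0,\quad\xi_1=12b-6\eta_1,\quad\xi_2=3b-6\eta_2,\quad\zeta=\frac{\xi_0+\xi_1}2,\quad\omega=\frac{\xi_1+\xi_2}3 .$$
Give the variables $x_i,y_i,z,w$ the degrees $\xi_i,\eta_i,\zeta,\omega$. Here $\sigma$ is the cone over an octahedron with diagonals $\Delta_i=\{\xi_i,\eta_i\}$, and $\zeta,\omega$ lie on edges. We claim that $L$ is completely $p$-glued exactly for the primes $2$ and $3$.

Adjoin to $\Delta_1$ successively $\Delta_0,\zeta,\Delta_2,\omega$. The four intersections of groups are generated by $12b$, $2\zeta$, $3b$, $\omega$. The corresponding intersections of semigroups contain $12b$, $2\zeta$, $9b$, $3\omega$. So $L$ is completely $3$-glued. Adjoining instead $\Delta_2,\omega,\Delta_0,\zeta$, we find the generators $12b$, $3\omega$, $2b$, $\zeta$ and the elements $12b$, $3\omega$, $8b$, $2\zeta$. So $L$ is completely $2$-glued.

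Conversely, let four binomials with mixed dominating matrix define $X_L$. For every non-face, one of their monomials has support inside it. The non-faces $\{\zeta\}$ and $\{\omega\}$ force two of the binomials to be $z^{2k}-(x_0x_1)^k$ and $w^{3l}-(x_1x_2)^l$. Three of the four remaining monomials must have supports $\Delta_0,\Delta_1,\Delta_2$. Suppose that the fourth is paired with the one supported on $\Delta_h$.

If $h\ne2$, the fourth monomial does not involve $z$, for otherwise the columns of $z$ and $x_h$ contain a mixed $2\times2$ submatrix. Then the point with $z=-1$ and all other coordinates $1$ lies in $X_L$. Since the $\xi_i$ and $\eta_i$ generate $\Z^4$, this forces $-1=1$, so $p=2$. If $h=2$, the same argument with $w$ and a cube root of unity gives $p=3$.

By Corollary \ref{two}, $X_L$ is nevertheless a set-theoretic complete intersection in every positive characteristic.}
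\end{example}

\begin{example}\label{penta}{\rm
Let $A$ consist of $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(2,-1,1)$, $(-1,2,1)$. Then $r=2$ and $\sigma$ is the cone over a pentagon. Piercing vectors must avoid the vertices and meet all five diagonals. A point other than a vertex lies on at most two diagonals, so $L$ cannot be pierced. Thus two homogeneous polynomials never define $X_L$.

However, two polynomials do. The $2\times2$ minors of
$$\begin{pmatrix}x_1&x_4&x_2x_3\\x_2&x_1x_3&x_5\end{pmatrix}$$
define $X_L$. Indeed, they do so where $x_1x_2\ne0$, the rest of their zero set has dimension two, and every component has codimension at most two. Adding $x_3$ times the first column to the other two gives
$$\begin{pmatrix}x_1&y&z\\x_2&z&y'\end{pmatrix},\qquad y=x_4+x_1x_3,\quad y'=x_5+x_2x_3,\quad z=(x_1+x_2)x_3 .$$
Now the classical equations of the cubic scroll apply. The polynomials $f=yy'-z^2$ and $g=x_1^2y'-2x_1x_2z+x_2^2y$ lie in the ideal of minors, and
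$$(x_1z-x_2y)^2=yg-x_1^2f,\qquad(x_1y'-x_2z)^2=y'g-x_2^2f .$$
Hence $\rad(f,g)=I_L$ over every field.}
\end{example}

\section{Non-positive lattices}

Now let $L\subset\Z^m$ be any lattice and $K$ any field. Let $\Pi$ be the union of the supports of the vectors in $L\cap\N^m$. The projection $\overline L$ of $L$ to $\Z^{[m]\setminus\Pi}$ is a positive lattice. By \cite[Theorem 5.5]{CTV}, $I_L$ is generated by $r$ binomials if and only if $I_{\overline L}$ is a complete intersection.

\begin{theorem}\label{nonpos}
Let $L\subset\Z^m$ be any lattice.
\begin{enumerate}
\item $I_L$ is generated by $r$ polynomials if and only if $\overline L$ is completely glued. It is then generated by $r$ binomials.
\item $I_L$ is a set-theoretic complete intersection on binomials if and only if $\overline L$ has a completely glued sublattice whose index is a power of $p$.
\item Suppose that $p>1$ and that the cone of $\overline L$ is simplicial. Then $I_L$ is a set-theoretic complete intersection if and only if $\kappa(\overline L)$ is a power of $p$. It is then one on binomials.
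\end{enumerate}
\end{theorem}
\begin{proof}
1. Some vector of $L\cap\N^m$ has support $\Pi$, so $H=\N A^\Pi$ is a group. It acts freely on $\N A$. Hence $K[x]/I_L=K[\N A]$ is free over $K[H]$, and its fibre over the augmentation ideal is $K[x_j\mid j\notin\Pi]/I_{\overline L}$. If the target of a flat local homomorphism is a complete intersection, then so is the closed fibre \cite{Av}. So if $I_L$ is generated by $r$ polynomials, then $I_{\overline L}$ is a complete intersection at the origin. Being positively graded, it is a complete intersection, and $\overline L$ is completely glued. The remaining claims follow from the result of \cite{CTV} just quoted.

2. A sublattice $U\subset L$ satisfies $\rad I_U=\rad I_L$ exactly when its index is a power of $p$ \cite[Corollary 2.2]{ES}. Such a sublattice has the same set $\Pi$.

Suppose that $r$ binomials generate an ideal $J$ with $\rad J=\rad I_L$. After raising them to a power of $p$, we may assume $J\subset I_L$. The ideal $J$ is unmixed, so no variable is a zero divisor modulo $J$. Thus $J=I_U$ for a sublattice $U\subset L$, by \cite[Corollary 2.5]{ES}. By part 1, $\overline U$ is completely glued, and its index in $\overline L$ is a power of $p$. Conversely, given such a sublattice of $\overline L$, apply part 1 to its preimage in $L$.

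3. If $\kappa(\overline L)$ is a power of $p$, apply Theorem \ref{main} to $\overline L$, and then part 2 to $\overline L$ and to $L$.

Conversely, suppose that $r$ polynomials define the zero set $X_L$ of $I_L$. Choose a maximal subset $\Pi_0\subset\Pi$ such that the $a_j$ with $j\in\Pi_0$ are linearly independent. Let $W\subset X_L$ be given by $x_j=1$ for $j\in\Pi_0$. Then $W$ is defined by $r+|\Pi_0|=\rank\overline L+|\Pi|$ equations. The coordinates indexed by $\Pi$ take only finitely many values on $W$. So the subset $X_{\overline L}\times\{(1,\dots,1)\}$, where they all equal $1$, is open and closed in $W$. For a face $F$ of $\overline L$, add the equations $x_k=0$ used in the proof of Theorem \ref{main}. The second part of Theorem \ref{obstruction} shows that $|D(\overline L_F)|$ is a power of $p$. Lemma \ref{kappa} completes the proof.
\end{proof}

\end{document}
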